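\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\tl}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\uM}{\underline{M}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\KVar}{K_0(\mathrm{Var}_k)}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\{}{\}}

\begin{document}
\title[Quot zeta functions by truncation]{Rationality of motivic Quot zeta functions by truncation}
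\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang and Jiang that the motivic Quot zeta function of a torsion-free module over a reduced curve singularity is rational, including their formula for its numerator. We describe a submodule by a matrix in echelon form and a point of a fixed variety. The only constraint on these data involves the polar part of the matrix, and the other coefficients contribute geometric series. The same argument proves the conjecture of Huang and Jiang on flag Quot zeta functions over algebraically closed fields, and recovers their formula for arithmetic orders.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$, and write $\L$ for the class of $\A^1$ in the Grothendieck ring $\KVar$. Let $R$ be the complete local ring of a reduced curve over $k$ at a point with $b$ branches. We assume that its normalization $\tl R$ is a product of $b$ power series rings over $k$, which is automatic if $k$ is algebraically closed. For a torsion-free $R$-module $M$ of rank $d$, the submodules of codimension $n$ form a projective variety $\Quot_n(M)$. The \textbf{motivic Quot zeta function} of $M$ is
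\begin{equation}
    Z_M(t):=\sum_{n\geq 0}[\Quot_n(M)]\,t^n\in\KVar[[t]].
\end{equation}

At a smooth point, Bifet \cite{bifet} showed that $Z_M(t)=1/(t;\L)_d$, where $(t;\L)_d:=\prod_{h=0}^{d-1}(1-\L^ht)$. At a singular point, Bejleri, Ranganathan and Vakil \cite{brv} proved that $Z_R(t)$ is rational. The main theorem of Huang and Jiang \cite{hj} treats every $M$ in every rank, and expresses the numerator as a finite sum. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Statements of results}
Choose an $\tl R$-module $\uM\subseteq M$ of finite codimension. For $\bs r\in\set{0,\dots,d}^b$, let $B(\bs r;n)$ be the locus of those $N\in\Quot_n(M)$ such that $\tl RN\supseteq\uM$ and, for each $i$, the $i$-th branch of $\tl RN/\uM$ needs exactly $r_i$ generators.

\begin{theorem}[{$\subseteq$ Theorem~\ref{thm:refined}; \cite[Theorems~1.2 and~6.2]{hj}}]\label{thm:main}
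    In $\KVar[[t]]$, we have
    \begin{equation}\label{eq:main}
        (t;\L)_d^b\,Z_M(t)=\sum_{\bs r,n}[B(\bs r;n)]\,t^n\prod_{i=1}^b(t;\L)_{r_i},
    \end{equation}
    and the sum is finite. In particular, $(t;\L)_d^b\,Z_M(t)$ is a polynomial.
\end{theorem}

The characteristic is arbitrary, and $\KVar$ is neither localized nor completed. We prove the multivariable refinement \cite[Theorem~6.10]{hj} at the same time. The arithmetic version \cite[Theorem~5.11]{hj} follows in the same way (Theorem~\ref{thm:arithmetic}).

The proof can also be iterated. Let $\Quot_{n_1,\dots,n_\ell}(M)$ be the variety of chains of submodules $M=N_0\supseteq N_1\supseteq\dots\supseteq N_\ell$ with $\dim_kN_{p-1}/N_p=n_p$. The \textbf{flag Quot zeta function} is
\begin{equation}
    Z_M(t_1,\dots,t_\ell):=\sum_{n_1,\dots,n_\ell\geq0}[\Quot_{n_1,\dots,n_\ell}(M)]\,t_1^{n_1}\cdots t_\ell^{n_\ell}.
\end{equation}

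\begin{theorem}\label{thm:flag}
    The series $Z_M(t_1,\dots,t_\ell)\prod_{p=1}^\ell(t_p;\L)_d^b$ lies in $\KVar[t_1,\dots,t_\ell]$.
\end{theorem}

This proves \cite[Conjecture~1.6]{hjflag} for the germs considered here, and so for all reduced curve germs over an algebraically closed field. The case of the cusp is proved in \cite{hjflag}.

\subsection{Relation to other works}
The closest work is \cite{hj}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. We keep two of its ideas. The first is to sort submodules $N$ by $\tl RN$ and to bound the fibers using the conductor, as was done in rank one in \cite{ps,brv}. The second is that moving vectors by elements of $\uM$ does not affect membership in $M$ \cite[Lemma~5.5(b)]{hj}.

The difference lies in the comparison of $\tl RN$ with $\tl RN+\uM$. Huang and Jiang work in coordinates adapted to $\tl RN+\uM$, which moves with $N$. To do so in families, they use three successive Schubert stratifications and two changes of frame \cite[Definition~6.8 and Lemma~6.9]{hj}. They obtain the generating series of the fibers from a separate count over finite fields, based on a splitting lemma and Solomon's formula \cite[Lemma~5.7, Proposition~5.8 and Corollary~6.6]{hj}. We use one fixed basis of $\uM$. In the resulting coordinates, adding $\uM$ just deletes some coefficients, and the generating series is found by counting them. No change of frame, splitting lemma or point count is needed, and the smooth case is not an input.

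Our echelon bases are the usual coordinates on the Schubert cells of the affine Grassmannian. They appear as the ``hlex normal form'' in \cite{hjspiral} and are also used in \cite{hj}. We write them using the identification of $k((T))^d$ with $k((z))$ that is familiar from loop groups \cite{pressleysegal}. The identity in Lemma~\ref{lem:count} is a form of one derived from spiral shifting operators in \cite{hjspiral} and \cite[Remark~6.7]{hj}. We prove all of these facts directly.

For point counts, polynomiality is due to Bushnell and Reiner \cite{br}. They reduce the zeta integral of a locally constant function to a sum over Hermite normal forms, and our argument can be seen as a geometric counterpart of theirs. Lynch \cite{lynch} has given a short algebraic proof of an explicit formula that also covers noncommutative orders. He caps the exponents in a Smith normal form, chosen separately for each lattice, and applies M\"obius inversion on a finite poset. Both results concern finite residue fields. Recent motivic treatments \cite[\S3.1]{hjo} and \cite[Theorem~1.2]{oblomkov} take $M$ to be an $\tl R$-module, so that the condition $N\subseteq M$ depends only on $\tl RN$.

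\subsection{Outline of methods and plan of the paper}
Take $\uM=\tl R^d$. Every $N$ is uniquely of the form $gL$, where $g$ is an echelon matrix and $L$ is an $R$-submodule of $\tl R^d$ that generates it over $\tl R$. Whether $gL\subseteq M$ depends only on $L$ and on the polar part of $g$. The remaining coefficients of $g$ are free, and they produce the denominator.

Section~\ref{sec:lattice} fixes the setting. Section~\ref{sec:echelon} proves three elementary lemmas on echelon bases, and Section~\ref{sec:motivic} deduces Theorem~\ref{thm:main}. Sections~\ref{sec:flag} and~\ref{sec:arithmetic} treat flags and arithmetic orders, and are not needed for Theorem~\ref{thm:main}. We do not revisit the reflection principle, the high-rank limit or the computations for $y^2=x^n$ in \cite{hj}.

\section*{Notation and terminology}
A variety is a reduced separated $k$-scheme of finite type, and $\N=\set{0,1,2,\dots}$. Bold letters denote tuples indexed by the branches.

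\medskip
\begin{tabular}{@{}p{0.13\textwidth}p{0.8\textwidth}}
$[N:N']$ & The colength between two lattices. See \S\ref{subsec:setup}.\\
$X_m$ & The variety of lattices between $T^m\tl R^d$ and $T^{-m}\tl R^d$. See \S\ref{subsec:varieties}.\\
$E,\ E_e$ & The extension fiber and its part of colength $e$. See \eqref{eq:E}.\\
$S,\ C_S$ & A shape and its space of echelon matrices. See Definition~\ref{def:shape}.\\
$\ol S,\ \ol g$ & The truncations of $S$ and of $g\in C_S$. See Definition~\ref{def:truncation}.\\
$n(S),\ w(S)$ & The numbers of gaps and of coordinates lost by truncation. See Definition~\ref{def:truncation}.
\end{tabular}

\section{Lattices over reduced curve germs}\label{sec:lattice}
This section collects standard facts about lattices and their parameter spaces.

\subsection{The local setup}\label{subsec:setup}
Write $\tl R=\prod_{i=1}^bk[[T_i]]$, $K=\prod_{i=1}^bk((T_i))$ and $T=(T_1,\dots,T_b)$. Since $\tl R$ is a finite $R$-module, its generators have a common denominator. Hence there is $c\geq1$ such that
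\begin{equation}\label{eq:conductor}
    T^c\tl R\subseteq R\subseteq\tl R.
\end{equation}
From now on, $R$ may be any $k$-subalgebra of $\tl R$ satisfying \eqref{eq:conductor}. We assume $d\geq1$, as the case $d=0$ is trivial.

An \textbf{$R$-lattice} is an $R$-submodule of $K^d$ lying between $T^m\tl R^d$ and $T^{-m}\tl R^d$ for some $m$. Torsion-free modules of rank $d$ are the modules isomorphic to lattices, so we take $M$ to be a lattice. The $\tl R$-lattices are the modules $g\tl R^d$ with $g\in\GL_d(K)$. The \textbf{colength}
\[
    [N:N']:=\dim_kN/(N\cap N')-\dim_kN'/(N\cap N')
\]
satisfies $[N:N'']=[N:N']+[N':N'']$ and is invariant under $\GL_d(K)$.

\subsection{Varieties of lattices}\label{subsec:varieties}
The $R$-lattices between $T^m\tl R^d$ and $T^{-m}\tl R^d$ form a closed subvariety $X_m$ of the Grassmannian of all subspaces of $T^{-m}\tl R^d/T^m\tl R^d$. The element $T^c$ lies in the Jacobson radical of $R$, so a submodule of codimension $n$ in $M$ contains $T^{cn}M$ by Nakayama's lemma. Thus $\Quot_n(M)$, with its reduced structure, is closed in $X_m$ for large $m$. The loci in $X_m$ that we consider are defined by rank conditions. They are therefore constructible and have classes in $\KVar$.

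Following \cite{hj}, define the \textbf{extension fiber} and its pieces by
\begin{equation}\label{eq:E}
    E:=\set{R\text{-lattices }L:\tl RL=\tl R^d},\qquad E_e:=\set{L\in E:[\tl R^d:L]=e}.
\end{equation}
Every $L\in E$ satisfies
\begin{equation}\label{eq:bounded}
    T^c\tl R^d=T^c\tl RL\subseteq L\subseteq\tl R^d.
\end{equation}
So $E$ is a locally closed subvariety of $X_c$, and $E_e$ is empty unless $0\leq e\leq bcd$.

For a field $F\supseteq k$, the $F$-points of these varieties are lattices over the ring $FR+T^c\prod_iF[[T_i]]$, which again satisfies \eqref{eq:conductor}. The bijections that we construct below therefore hold on $F$-points for every $F$. In any characteristic, this is enough to compare classes.

\begin{lemma}\label{lem:bijection}
    Let $f:X\to Y$ be a morphism of varieties and let $Y'\subseteq Y$ be constructible. If $f$ maps $X(F)$ bijectively onto $Y'(F)$ for every field $F\supseteq k$, then $[X]=[Y']$.
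\end{lemma}
\begin{proof}
    After cutting $Y'$ into pieces, we may assume that $Y'=Y$ is integral. Its generic point lifts to $X$, so $f$ has a section over a dense open set $V$. This section is a closed immersion into $f^{-1}(V)$, and it is surjective because $f$ is injective on field-valued points. Hence $[f^{-1}(V)]=[V]$, and we conclude by Noetherian induction.
\end{proof}

\section{Echelon bases and their truncations}\label{sec:echelon}
In this section we work on one branch. Put $O=k[[T]]$; ``lattice'' means $O$-lattice in $k((T))^d$. Let $u_0,\dots,u_{d-1}$ be the standard basis, and write $z^{md+j}:=T^mu_j$. This identifies $k((T))^d$ with $k((z))$ and $O^d$ with $k[[z]]$, and $T$ acts as $z^d$. The \textbf{order} of a nonzero vector is its order in $z$.

\subsection{Shapes}
\begin{definition}\label{def:shape}
    A \textbf{shape} is a set $S=\bigsqcup_{j=0}^{d-1}(s_j+d\N)\subseteq\Z$, where $s_j\equiv j\pmod d$. Its \textbf{pivots} are the $s_j$, and its \textbf{gaps} are the integers outside $S$. Put $\deg S:=\abs{\N\setminus S}-\abs{S\setminus\N}$. An \textbf{echelon matrix} of shape $S$ is a matrix $g$ with columns
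    \begin{equation}\label{eq:echelon}
        g_j=z^{s_j}+\sum_{a>s_j,\ a\notin S}x_{j,a}z^a,\qquad 0\leq j<d.
    \end{equation}
    These matrices form a finite-dimensional affine space $C_S$ with coordinates $x_{j,a}$.
\end{definition}

The orders of the nonzero vectors in a lattice $\Gamma$ form a shape $S(\Gamma)$. Filtering by order gives
\begin{equation}\label{eq:length}
    \dim_k\Gamma/\Gamma'=\abs{S(\Gamma)\setminus S(\Gamma')}\qquad\text{whenever }\Gamma'\subseteq\Gamma.
\end{equation}
In particular, nested lattices of the same shape are equal. The lattices $\Gamma\cap O^d$ and $\Gamma+O^d$ have shapes $S(\Gamma)\cap\N$ and $S(\Gamma)\cup\N$, and so $[O^d:\Gamma]=\deg S(\Gamma)$.

\begin{lemma}\label{lem:echelon}
    The map $g\mapsto gO^d$ is a bijection from $C_S$ to the set of lattices of shape $S$.
\end{lemma}
\begin{proof}
    Let $g\in C_S$. The nonzero terms of a sum $\sum_jf_j(T)g_j$ have distinct orders modulo $d$, so their leading terms cannot cancel. Hence $g$ is invertible and $gO^d$ has shape $S$.

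    Conversely, let $\Gamma$ have shape $S$, and take a vector in $\Gamma$ with leading term $z^{s_j}$. For each $a\in S$ with $a>s_j$, in increasing order, remove its $z^a$-term, if any, by subtracting a vector of $\Gamma$ of order $a$. The limit is a vector $g_j\in\Gamma$ of the form \eqref{eq:echelon}. It is unique, since the difference of two such vectors would be a vector of $\Gamma$ whose order is a gap. The lattices $gO^d\subseteq\Gamma$ have the same shape, so they are equal.
\end{proof}

\subsection{Truncation}
\begin{definition}\label{def:truncation}
    The \textbf{truncation} of a shape $S$ is the shape $\ol S:=S\cup\N$. The coordinates of $C_{\ol S}$ are exactly the coordinates $x_{j,a}$ of $C_S$ with $a<0$. Thus
    \begin{equation}\label{eq:product}
        C_S=C_{\ol S}\times\A^{w(S)},
    \end{equation}
    where $w(S)$ counts the coordinates with $a\geq0$. We write $g\mapsto\ol g$ for the first projection. We also put $n(S):=\abs{\N\setminus S}$, and let $r(S)$ be the number of negative pivots.
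\end{definition}

Explicitly, $\ol g_j$ is the polar part of $g_j$ if $s_j<0$, and $\ol g_j=z^j$ if $s_j\geq0$. In both cases $g_j-\ol g_j\in k[[z]]$, so
\begin{equation}\label{eq:congruence}
    (g-\ol g)\,O^d\subseteq O^d.
\end{equation}

\begin{example}
    Let $d=2$ and $(s_0,s_1)=(-2,5)$. The gaps above $-2$ are $-1,1,3$, and
    \[
        g=\begin{bmatrix}T^{-1}&0\\ \alpha T^{-1}+\beta+\gamma T&T^2\end{bmatrix},\qquad
        \ol g=\begin{bmatrix}T^{-1}&0\\ \alpha T^{-1}&1\end{bmatrix}.
    \]
    Here $r(S)=1$ and $n(S)=w(S)=2$.
\end{example}

For a partition $\lambda$, a module isomorphic to $\bigoplus_jO/T^{\lambda_j}O$ is said to have \textbf{type} $\lambda$. The number of parts of $\lambda$ is the minimal number of generators.

\begin{lemma}\label{lem:invariants}
    Let $\Gamma$ have shape $S$, and put $\Gamma^+=\Gamma+O^d$. Then $[\Gamma^+:\Gamma]=n(S)$. The type of $\Gamma^+/O^d$ depends only on $\ol S$, and it has $r(\ol S)$ parts.
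\end{lemma}
\begin{proof}
    The lattice $T^m\Gamma^++O^d$ has shape $(\ol S+md)\cup\N$ for $m\geq0$. By \eqref{eq:length}, this gives the first claim and the dimensions of all the modules $T^m(\Gamma^+/O^d)$, which determine the type. The number of parts is $[\Gamma^+:T\Gamma^++O^d]$. This counts the negative elements of $\ol S\setminus(\ol S+d)$, that is, the negative pivots.
\end{proof}

\subsection{Counting the free coefficients}
The next lemma is the source of the denominator.

\begin{lemma}\label{lem:count}
    Let $U\supseteq\N$ be a shape, and put $r=r(U)$. Then, in $\Z[q][[v]]$,
    \begin{equation}
        \sum_{S:\ \ol S=U}q^{w(S)}v^{n(S)}=\prod_{h=r}^{d-1}\frac1{1-q^hv}=\frac{(v;q)_r}{(v;q)_d}.
    \end{equation}
\end{lemma}
\begin{proof}
    The negative part of $S$ is given, and it contains $r$ pivots. Build the rest of $S$ by visiting $a=0,1,2,\dots$ in turn. If the class of $a$ modulo $d$ already has a pivot, then $a\in S$ and there is no choice. Otherwise we are free to make $a$ a gap or a pivot. Such choices keep arising until the $d$-th pivot is placed. Hence the shapes $S$ correspond bijectively to the sequences of choices
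    \[
        (\text{gap})^{m_r}\,(\text{pivot})\,(\text{gap})^{m_{r+1}}\,(\text{pivot})\cdots(\text{gap})^{m_{d-1}}\,(\text{pivot}),\qquad m_r,\dots,m_{d-1}\in\N.
    \]
    By \eqref{eq:echelon}, a gap with $h$ pivots below it carries $h$ coordinates. So $n(S)=\sum_hm_h$ and $w(S)=\sum_hhm_h$, and the formula follows.
\end{proof}

\section{Rationality: motivic}\label{sec:motivic}
We return to $b$ branches and prove Theorem~\ref{thm:main}.

\subsection{Parametrizing lattices}
For a tuple of shapes $\bs S=(S_1,\dots,S_b)$, put $C_{\bs S}:=\prod_iC_{S_i}\subseteq\GL_d(K)$. We truncate branch by branch, and we extend $\deg$ and $w$ to tuples by summing over the branches.

\begin{lemma}\label{lem:parametrization}
    \leavevmode
    \begin{enumerate}
        \item Every $R$-lattice $N$ equals $gL$ for unique $\bs S$, $g\in C_{\bs S}$ and $L\in E$. Moreover, $\tl RN=g\tl R^d$ and $[\tl RN:N]=[\tl R^d:L]$.
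        \item Given $\bs S$ and $m$, the map $(g,L)\mapsto gL$ is a morphism $C_{\bs S}\times X_m\to X_{m'}$ for large $m'$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    We have $g^{-1}N\in E$ if and only if $g\tl R^d=\tl RN$, so (a) follows from Lemma~\ref{lem:echelon}.

    For (b), choose $a\geq0$ with $ad+\N\subseteq S_i\subseteq-ad+\N$ for all $i$, and put $m'=m+a$. By \eqref{eq:length}, we have $T^a\tl R^d\subseteq g\tl R^d\subseteq T^{-a}\tl R^d$, so $gL\in X_{m'}$. The subspace $gL/T^{m'}\tl R^d$ is the image of
    \[
        g:L/T^{m'+a}\tl R^d\longrightarrow T^{-m'}\tl R^d/T^{m'}\tl R^d.
    \]
    This is a map of vector bundles on the reduced scheme $C_{\bs S}\times X_m$. Its rank is locally constant, because $[\tl R^d:gL]=\deg\bs S+[\tl R^d:L]$. Its image is therefore a subbundle.
\end{proof}

\subsection{The rational formula}
Fix an $\tl R$-lattice $\uM\subseteq M$. Given a tuple of partitions $\bs\lambda$, a vector $\bs n\in\N^b$ and $e\in\N$, let $Y(\bs\lambda,\bs n,e)$ be the locus of $R$-lattices $N\subseteq M$ such that
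\begin{itemize}
    \item the $i$-th branch of $(\tl RN+\uM)/\uM$ has type $\lambda^{(i)}$ for each $i$;
    \item the $i$-th branch of $(\tl RN+\uM)/\tl RN$ has dimension $n_i$ for each $i$;
    \item $[\tl RN:N]=e$.
\end{itemize}
Write $\abs{\bs\lambda}$ and $\abs{\bs n}$ for the total sizes. On this locus, we have
\begin{equation}\label{eq:colength}
    [M:N]=[M:\uM]-\abs{\bs\lambda}+\abs{\bs n}+e.
\end{equation}
The following statement is \cite[Theorem~6.10]{hj}, written one pair $(\bs\lambda,e)$ at a time.

\begin{theorem}\label{thm:refined}
    Only finitely many pairs $(\bs\lambda,e)$ occur among the lattices $N\subseteq M$. For each pair, if $r_i$ is the number of parts of $\lambda^{(i)}$, then in $\KVar[[v_1,\dots,v_b]]$ we have
    \begin{equation}\label{eq:refined}
        \sum_{\bs n\in\N^b}[Y(\bs\lambda,\bs n,e)]\,v_1^{n_1}\cdots v_b^{n_b}=[Y(\bs\lambda,\bs0,e)]\prod_{i=1}^b\frac{(v_i;\L)_{r_i}}{(v_i;\L)_d}.
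    \end{equation}
\end{theorem}
\begin{proof}
    The first claim holds because $\abs{\bs\lambda}\leq[\tl RM:\uM]$ and $e\leq bcd$. For the second, change the basis of $K^d$ so that $\uM=\tl R^d$. Consider the closed subvarieties
    \[
        Q_{\bs S}:=\set{(g,L)\in C_{\bs S}\times E_e:gL\subseteq M}.
    \]
    By Lemma~\ref{lem:invariants}, the type of $(g\tl R^d+\uM)/\uM$ for $g\in C_{\bs S}$ depends only on $\ol{\bs S}$; call it the type of $\ol{\bs S}$. Lemmas~\ref{lem:invariants}, \ref{lem:parametrization} and~\ref{lem:bijection} give
    \begin{equation}\label{eq:strata}
        [Y(\bs\lambda,\bs n,e)]=\sum_{\bs S}[Q_{\bs S}],
    \end{equation}
    summed over those $\bs S$ such that $\ol{\bs S}$ has type $\bs\lambda$ and $n(S_i)=n_i$ for all $i$. This sum is finite, since fixing $\abs{S_i\setminus\N}$ and $\abs{\N\setminus S_i}$ bounds the pivots.

    By \eqref{eq:congruence}, we have $(g-\ol g)L\subseteq\tl R^d\subseteq M$ for all $L\in E$. Therefore
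    \begin{equation}\label{eq:key}
        gL\subseteq M\iff\ol gL\subseteq M,
    \end{equation}
    and \eqref{eq:product} restricts to an isomorphism $Q_{\bs S}\simeq Q_{\ol{\bs S}}\times\A^{w(\bs S)}$. For a truncated tuple $\bs U$ of type $\bs\lambda$, we have $r(U_i)=r_i$, so Lemma~\ref{lem:count} gives
    \[
        \sum_{\bs S:\ \ol{\bs S}=\bs U}[Q_{\bs S}]\prod_{i=1}^bv_i^{n(S_i)}=[Q_{\bs U}]\prod_{i=1}^b\frac{(v_i;\L)_{r_i}}{(v_i;\L)_d}.
    \]
    Sum over $\bs U$ and apply \eqref{eq:strata} to both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    In \eqref{eq:refined}, set every $v_i$ equal to $t$, multiply by $t^{[M:\uM]-\abs{\bs\lambda}+e}$, and sum over the finitely many pairs $(\bs\lambda,e)$. By \eqref{eq:colength}, the left-hand side becomes $Z_M(t)$. The condition $\bs n=\bs0$ says that $\tl RN\supseteq\uM$. So the loci $Y(\bs\lambda,\bs0,e)$ with given $\bs r$ and colength $n$ partition $B(\bs r;n)$, and we obtain \eqref{eq:main} as a finite sum.
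\end{proof}

\begin{remark}
    For polynomiality alone, the Hermite normal form can replace Section~\ref{sec:echelon}, in the spirit of \cite{br}. Scale $M$ so that $T^m\tl R^d\subseteq M\subseteq\tl R^d$. Write $N=gL$ with $L\in E$, where on each branch $g$ is upper triangular, its $j$-th diagonal entry is $T^{a_j}$ for $1\leq j\leq d$, and the later entries of row $j$ are polynomials of degree less than $a_j$. The condition $gL\subseteq M$ involves $g$ only modulo $T^m$. Once $a_j\geq m$, raising $a_j$ by one adds $d-j$ free coefficients and raises the colength by one. Hence $Z_M(t)$ is a finite sum of terms, each with at most one denominator $1-\L^{d-j}t$ for each row of each branch.
\end{remark}

\section{Rationality: flags}\label{sec:flag}
For a chain of lattices, we describe each member in the basis supplied by the previous one.

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
    Change the basis of $K^d$ so that $\tl RM=\tl R^d$. Then $L_0:=M$ lies in some $E_{e_0}$. By repeated use of Lemma~\ref{lem:parametrization}(a), any sequence of $R$-lattices $N_1,\dots,N_\ell$ can be written uniquely as
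    \[
        N_p=T^{pc}g_1\cdots g_pL_p,\qquad g_p\in C_{\bs S_p},\quad L_p\in E_{e_p}.
    \]
    We have $[N_{p-1}:N_p]=bcd+\deg\bs S_p+e_p-e_{p-1}$, and $N_p\subseteq N_{p-1}$ if and only if
    \begin{equation}\label{eq:flag}
        g_pL_p\subseteq T^{-c}L_{p-1}.
    \end{equation}
    Let $Q(\bs S_\bullet,e_\bullet)$ be the closed subvariety of $\prod_p(C_{\bs S_p}\times E_{e_p})$ where \eqref{eq:flag} holds for all $p$. If it is nonempty, then $g_p\tl R^d\subseteq T^{-c}\tl R^d$, so every pivot is at least $-cd$. Hence only finitely many $(\ol{\bs S}_\bullet,e_\bullet)$ occur, and only finitely many $(\bs S_\bullet,e_\bullet)$ occur with given colengths. By Lemmas~\ref{lem:parametrization}(b) and~\ref{lem:bijection}, $[\Quot_{n_1,\dots,n_\ell}(M)]$ is the sum of the classes $[Q(\bs S_\bullet,e_\bullet)]$ with colengths $n_1,\dots,n_\ell$.

    By \eqref{eq:bounded}, the right-hand side of \eqref{eq:flag} contains $\tl R^d$. As in \eqref{eq:key}, we may therefore replace $g_p$ by $\ol g_p$ in \eqref{eq:flag}. This gives
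    \[
        Q(\bs S_\bullet,e_\bullet)\simeq Q(\ol{\bs S}_\bullet,e_\bullet)\times\prod_{p=1}^\ell\A^{w(\bs S_p)}.
    \]
    Every shape satisfies $\deg S=\deg\ol S+n(S)$. Applying Lemma~\ref{lem:count} to each step and each branch, we get
    \[
        Z_M(t_1,\dots,t_\ell)\prod_{p=1}^\ell(t_p;\L)_d^b=\sum_{\bs U_\bullet,e_\bullet}[Q(\bs U_\bullet,e_\bullet)]\prod_{p=1}^\ell\Bigl(t_p^{\,bcd+\deg\bs U_p+e_p-e_{p-1}}\prod_{i=1}^b(t_p;\L)_{r(U_{p,i})}\Bigr),
    \]
    where the $\bs U_p$ run over truncated tuples. Only finitely many of the varieties on the right are nonempty. For these, the exponents are colengths of inclusions, so they are nonnegative.
\end{proof}

\section{Rationality: arithmetic}\label{sec:arithmetic}
In this last section, $R$ is a complete reduced Noetherian local ring of dimension one with finite residue field and finite normalization. It need not contain a field. Then $\tl R$ is a product of complete discrete valuation rings, with uniformizers $T_1,\dots,T_b$ and residue fields of sizes $q_1,\dots,q_b$. The inclusions \eqref{eq:conductor} and \eqref{eq:bounded} still hold, so $E$ is a finite set.

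\begin{theorem}[{\cite[Theorem~5.11]{hj}}]\label{thm:arithmetic}
    Let $M$ be an $R$-lattice of rank $d$ that contains an $\tl R$-lattice $\uM$. Then
    \[
        \prod_{i=1}^b(q_i^{-s};q_i)_d\sum_{N\subseteq M}\abs{M/N}^{-s}=\sum_{N\subseteq M,\ \tl RN\supseteq\uM}\abs{M/N}^{-s}\prod_{i=1}^b(q_i^{-s};q_i)_{r_i(N)},
    \]
    where $N$ runs over $R$-lattices and $r_i(N)$ is the minimal number of generators of the $i$-th branch of $\tl RN/\uM$. The sum on the right is finite.
\end{theorem}
\begin{proof}
    On each branch, choose a set $D$ of representatives for the residue field with $0,1\in D$, and keep $z^{md+j}$ as a name for $T^mu_j$. Every vector has a unique expansion $\sum_ax_az^a$ with digits $x_a\in D$. The order of a difference of two vectors is the first position at which their digits differ. With coefficients in $D$ and length in place of dimension, the proofs in Section~\ref{sec:echelon} and of Lemma~\ref{lem:parametrization}(a) apply unchanged.

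    Take $\uM=\tl R^d$. The lattices in the sum on the right are the $g'L\subseteq M$ with $L\in E$ and $g'\in C_{\bs U}$ for a truncated tuple $\bs U$. They contain $T^c\uM$, so there are finitely many. By \eqref{eq:key}, the lattices in the sum on the left are the $gL$ for which $\ol gL$ is one of these. Fix $g'$ and $L$. For each $\bs S$ with $\ol{\bs S}=\bs U$, there are $\prod_iq_i^{w(S_i)}$ matrices $g\in C_{\bs S}$ with $\ol g=g'$, and each satisfies
    \[
        \abs{M/gL}=\abs{M/g'L}\prod_{i=1}^bq_i^{n(S_i)}.
    \]
    Now apply Lemma~\ref{lem:count} on the $i$-th branch with $q=q_i$ and $v=q_i^{-s}$, noting that $r(U_i)=r_i(g'L)$ by Lemma~\ref{lem:invariants}.
\end{proof}

\end{document}
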